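# A short proof of the extremal theorem for matroid h-vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantinescu and Varbaro found the smallest and largest cover-ideal $h$-vectors among matroids with given rank and parallel class sizes, and proved that both are pure $O$-sequences. We give a short, self-contained proof. One encoding of bases gives the upper bound and purity together. The lower bound follows by deleting a small parallel class. We also recover Stanley's conjecture in type at most three, and show that both extremal matroids are unique.

## 1. The theorem and its history

We use only elementary matroid theory [Ox]. Let $M$ be a matroid of rank $d$ on $E=\{1,\dots,n\}$. Its *cover ideal* in $S=\Bbbk[x_1,\dots,x_n]$ is
$$J(M)=\bigcap_{B\text{ a basis}}(x_e:e\in B).$$
Write the Hilbert series of $S/J(M)$ as $h_M(t)/(1-t)^{n-d}$. The coefficients of $h_M$ form the vector denoted $h^M$ in [CV], which is the $h$-vector of the independence complex of the dual matroid. Loops do not affect $h_M$, so we assume there are none.

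Inequalities between polynomials are coefficientwise. A polynomial is *pure* if its coefficients form a pure $O$-sequence. This means that it equals $\sum_{m\in\Gamma}t^{|m|}$ for a finite down-closed set $\Gamma\subseteq\mathbb N^k$ whose maximal elements all have the same coordinate sum $|m|$. Stanley [St1] conjectured that $h_M$ is always pure.

By a *class* we mean a parallel class. A *cone class* is one that meets every basis. The *complete matroid* $U_d(a_1,\dots,a_p)$ has classes of sizes $a_1,\dots,a_p$, and any $d$ elements from distinct classes form a basis. Here $2\le d\le p$ or $d=p=1$. In rank one there is only the matroid $U_1(n)$, so there is nothing to compare.

For $2\le d\le p$ and $a_1\le\dots\le a_p$, put
$$
\begin{aligned}
M_{\max}&=U_d(a_1,\dots,a_p),\\
M_{\min}&=U_1(a_1)\oplus\dots\oplus U_1(a_{d-2})\oplus U_2(a_{d-1},\dots,a_p).
\end{aligned}
$$

**Theorem** (Constantinescu–Varbaro [CV, Theorems 3.5, 3.7, 4.3, 4.6]).

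(a) *If $M$ has rank $d\ge2$ and classes $A_1,\dots,A_p$ of sizes $a_1\le\dots\le a_p$, then*
$$h_{M_{\min}}\le h_M\le h_{M_{\max}}.$$

(b) *If $M$ is a direct sum of complete matroids, then $h_M$ is pure. This covers $M_{\min}$, $M_{\max}$ and all the matroids $\Delta_t(d,p,\mathbf a)$ of* [CV].

**Corollary** ([CV, Theorem 4.5]). *If the leading coefficient of $h_M$ is at most $3$, then $h_M$ is pure.*

The leading coefficient is the Cohen–Macaulay type of $S/J(M)$, because this ring is level [St2, Theorem III.3.4]. Our proofs do not use this fact.

### Other known results

Constantinescu, Kahle and Varbaro [CKV] extended the Corollary to type at most five, using the bounds from [CV]. Part (b) also follows from the later theorem of He, Lai and Oh [HLO] that positroids satisfy Stanley's conjecture. The upper bound is a case of the monotonicity of Tutte polynomial coefficients under inclusion of basis families; see the result of Ma, Guan and Jin stated in [LYG, Lemma 1.1]. The leading-coefficient case of the lower bound goes back to Dowling and Wilson [DW]. I know of no earlier proof of the full lower bound other than the one in [CV].

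### What is new

1. **The lower bound.** The induction in [CV] deletes the largest class, which may be a cone class. To handle this, [CV] constructs a new matroid by switching classes and compares $h$-vectors (Lemma 4.1). It also needs a comparison theorem for nested partitions (Lemma 4.2), whose own induction uses switching again, monotonicity under restriction, and a product inequality left to the reader. We instead delete one of the $d-1$ *smallest* classes. When $p>d$, one of them is not a cone class, and its contraction term need only be compared with a single product. Switching and the nested-partition induction both disappear. Only the product inequality remains, and it takes one line.

2. **The upper bound and purity.** In [CV] these have separate proofs. The first uses the Cohen–Macaulay property and a common Artinian reduction. The second uses a double induction followed by a further induction. Here one explicit injection proves both.

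3. **Equality.** The proof also shows that each extremal matroid is unique up to isomorphism, which is not stated in [CV].

The Theorem is proved in §§2–4, the Corollary in §5, and uniqueness in §6.

Several ingredients are borrowed. Lemma 1 is the classical Tutte–Crapo activity expansion (see [Bj]), which we reprove. The recursion (1), the order ideal in §3 and the reduction to a graph in §5 appear in [CV]. Our encoding is in the spirit of Schweig's treatment of lattice path matroids [Sc]. Products like those in Lemma 2 are familiar from Chari's ear decompositions [Ch].

## 2. Counting bases

Write $[a]=1+t+\dots+t^{a-1}$, with $[0]=0$. Given a basis $B$, call $e\notin B$ *passive* if $e$ is not spanned by $\{b\in B:b<e\}$. Let $s(B)$ be the number of passive elements.

**Lemma 1.** $h_M=\sum_B t^{s(B)}$, *where the sum is over all bases.*

*Proof.* A monomial $x^u$ lies outside $J(M)$ exactly when $Z=\{e:u_e=0\}$ contains a basis. Scan such a set $Z$ in increasing order, keeping each element not spanned by those already kept. The result is $B$ exactly when $Z$ contains $B$ and no element that is passive for $B$. So the monomials that yield $B$ have exponent zero on $B$, positive exponents on the passive elements, and arbitrary exponents elsewhere. Their generating function is $t^{s(B)}/(1-t)^{n-d}$. ∎

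It follows that $h_{U_1(a)}=[a]$ and $h_{M\oplus N}=h_Mh_N$. Also, for a class $A$ of size $a$,
$$h_M=[a]\,h_{M/A}+t^a\,h_{M\setminus A},\tag{1}$$
where the second term is omitted if $A$ is a cone class. Both minors are loopless.

To see (1), number the elements of $A$ first. If $B$ contains the $i$th element of $A$, its passive elements are the first $i-1$ elements of $A$ and those passive for $B\setminus A$ in $M/A$. If $B$ avoids $A$, its passive elements are all of $A$ and those passive for $B$ in $M\setminus A$.

## 3. The upper bound and purity

Number $E$ so that every class is an interval. Let $\bar e$ be the last element of the class of $e$. A *cut sequence* is a sequence $0=c_0<c_1<\dots<c_d=n$ in which each of $c_1,\dots,c_d$ is last in its class. Define
$$\Gamma=\{m\in\mathbb N^d:\text{ some cut sequence has } m_i<c_i-c_{i-1}\text{ for all }i\}.$$
This set is down-closed, and all its maximal elements have coordinate sum $n-d$. It depends only on $d$ and the sequence of class sizes.

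Let $B=\{b_1<\dots<b_d\}$ be a basis, and put $b_0=\bar b_0=0$. Its *code* is $m=(m_1,\dots,m_d)$, where $m_i$ counts the passive elements between $b_{i-1}$ and $b_i$. No element after $b_d$ is passive, so $|m|=s(B)$.

**The code is an injection from the bases of $M$ into $\Gamma$.** It determines $B$, because $b_i$ is the $(m_i+1)$st element after $b_{i-1}$ that is not spanned by $b_1,\dots,b_{i-1}$. The elements counted by $m_i$ lie strictly between $\bar b_{i-1}$ and $\bar b_i$. So the cut sequence $0,\bar b_1,\dots,\bar b_{d-1},n$ shows that $m\in\Gamma$.

**If $M$ is complete, the code is a bijection.** Given $m\in\Gamma$ with cut sequence $c$, define successively
$$b_i=\bar b_{i-1}+m_i+1.$$
If $\bar b_{i-1}\le c_{i-1}$, then $b_i\le c_i$, and hence $\bar b_i\le c_i$. Thus all the $b_i$ lie in $E$. They lie in distinct classes, so they form a basis. Fewer than $d$ of them span only their own classes, so this basis has code $m$.

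Lemma 1 now gives
$$h_M\le\sum_{m\in\Gamma}t^{|m|}=h_{M_{\max}}.$$
This proves the upper bound, and shows that $h$ is pure for every complete matroid. A product of pure polynomials is pure, as one sees by taking the Cartesian product of the down-closed sets. This proves (b). ∎

## 4. The lower bound

For $1\le a\le b$ we have
$$t^a[b]\ge t^b[a],\tag{2}$$
since the two sides are the sums of $t^k$ over $a\le k<a+b$ and over $b\le k<a+b$. Multiplying by $[u]$ and adding $[a][b]$ gives
$$[a+u][b]\ge[a][b+u]\qquad(1\le a\le b,\ u\ge0).\tag{3}$$

Let $M$ be as in part (a), and put
$$P=[a_1]\cdots[a_{d-1}]\,[a_d+\dots+a_p].$$

**Lemma 2.** *Every class $A$ of $M$ satisfies $[\,|A|\,]\,h_{M/A}\ge P$.*

*Proof.* Contract $A$, then a class of $M/A$, and so on. The contracted sets partition $E$ into $d$ blocks, each a nonempty union of classes of $M$. Let their sizes, sorted, be $n_1\le\dots\le n_d$. Keeping only the first term of (1) at each step gives
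$$[\,|A|\,]\,h_{M/A}\ge[n_1]\cdots[n_d].$$
The $i$ smallest blocks contain at least $i$ classes, so $n_i\ge a_i$. For $i=1,\dots,d-1$ in turn, use (3) to move the surplus $n_i-a_i$ from the $i$th factor to the last. The result is $P$. ∎

*Proof of the lower bound.* We induct on $p$. If $p=d$, then $M\cong M_{\min}$. Suppose $p>d$, and put
$$R=h_{U_2(a_d,\dots,a_p)},\qquad Q_j=\prod_{i<d,\ i\ne j}[a_i]\quad(1\le j<d).$$
Applying (1) to the first class of the rank-two summand of $M_{\min}$ gives
$$h_{M_{\min}}=P+t^{a_{d-1}}Q_{d-1}R.$$

In $M$, an element of $A_d$ and an element of $A_{d+1}$ extend to a basis. That basis has only $d-2$ other elements, so it misses some $A_j$ with $j<d$. Hence $M\setminus A_j$ has rank $d$, and induction gives $h_{M\setminus A_j}\ge Q_jR$. By (1) and Lemma 2,
$$h_M\ \ge\ P+t^{a_j}Q_jR\ \ge\ P+t^{a_{d-1}}Q_{d-1}R\ =\ h_{M_{\min}}.\tag{4}$$
The second inequality is an identity if $j=d-1$. Otherwise it follows from $t^{a_j}[a_{d-1}]\ge t^{a_{d-1}}[a_j]$, which is (2), on multiplying by the common factors. ∎

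This completes the proof of the Theorem.

## 5. Type at most three

*Proof of the Corollary.* Ranks zero and one are trivial, so let $d\ge2$. By Lemma 1, $\deg h_M\le n-d$. Let $\tau(M)$ be the coefficient of $t^{n-d}$. The rank-two summand of $M_{\min}$ has $p-d+1$ cut sequences, so the Theorem gives
$$\tau(M)\ge\tau(M_{\min})=p-d+1.$$
In particular $\tau(M)$ is the leading coefficient, and the hypothesis $\tau(M)\le3$ forces $p-d\le2$.

The number $\tau(M)$ counts the bases $B$ for which every element outside $B$ is passive. With the numbering of §3, this means that each element of $B$ is last in its class, and no class disjoint from $B$ is spanned by the earlier elements of $B$. So $\tau$ is unchanged by simplification. By multiplicativity, it is also unchanged by deleting coloops.

Let $N$ be the simplification of $M$ with its coloops deleted. It has corank $p-d\le2$, and $\tau(N)\le3$. We claim that $N$ is empty or uniform. In corank zero it is empty, and in corank one it is a single circuit.

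In corank two, let $N$ have $v$ elements. Form a graph on them whose edges are the complements of the bases. For each $e$, the matroid $N\setminus e$ has corank one, and removing any element of its unique circuit leaves a basis of $N$. Since $N$ is simple, every vertex therefore has degree at least three.

By §3, the bases of $N$ have distinct codes in $\mathbb N^{v-2}$. So the three coefficients of $h_N$ are at most $1$, $v-2$ and $3$. Counting edges gives
$$\tfrac32v\le h_N(1)\le v+2.$$
Thus $v\le4$, the graph is $K_4$, and $N$ is uniform.

It follows that $M$ is a direct sum of complete matroids, and part (b) applies. ∎

The degree condition matters here. The corresponding step in [CV] identifies $K_4$ as the only complete multipartite graph with $v$ vertices and $v+2$ edges. The graphs $K_{2,4}$ and $K_{1,1,3}$ also have this property, and the degree condition excludes them.

## 6. The equality cases

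**Proposition.** *In part* (a), *$h_M=h_{M_{\max}}$ only if $M\cong M_{\max}$, and $h_M=h_{M_{\min}}$ only if $M\cong M_{\min}$.*

*Proof.* Every basis of $M$ is a basis of the complete matroid of rank $d$ with the same classes, and $h_M(1)$ counts bases. This proves the first statement.

For the second we may assume $p>d$. Inequality (2) is an equality only if $a=b$, and (3) only if $a=b$ or $u=0$. So equality in (4) forces $a_j=a_{d-1}$. It also forces equality in Lemma 2 for $A=A_j$, which has two consequences.

First, no deletion term was discarded. Each set contracted after $A$ was therefore a cone class of the current minor, and $M/A$ is the direct sum of these $d-1$ blocks, each of rank one.

Second, no surplus was moved, so $n_i=a_i$ for $i<d$. The $d-1$ smallest blocks then contain only $a_1+\dots+a_{d-1}$ elements, so each is a single class of $M$. The remaining block $C$ contains $p-d+1\ge2$ classes, so $C\ne A$.

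Hence $A\cup C$ has rank two, and its complement consists of $d-2$ classes of sizes $a_1,\dots,a_{d-2}$. The ranks of these pieces add up to $d$, so $M$ is their direct sum. Every loopless matroid of rank two is complete, so $M\cong M_{\min}$. ∎
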